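\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}

\title[The Erd\H{o}s--Ulam sublattice problem]{The Erd\H{o}s--Ulam
Sublattice Problem for Three or More Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05D10; Secondary 05D40, 06A07, 11B75}
\keywords{Ramsey theory, distributive lattices, local lemma, Kolmogorov
complexity, Hilbert cubes, overlap-free words}

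\begin{document}
\sloppy

\begin{abstract}
Erd\H{o}s and Ulam asked how large a monochromatic sublattice must occur
in a colouring of the subsets of an $n$-element set. We determine the
order of magnitude for every number $k\ge3$ of colours. For all
sufficiently large $k$ we find the exact answer for every $n$: it is
$\lceil(n+1)/k\rceil$, the bound given by a single chain. For two colours
we show that the chain bound is not even asymptotically correct, and we
determine the answer up to a factor of order $\log n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A family of subsets of $[n]=\{1,\dots,n\}$ is a \emph{sublattice} of
$2^{[n]}$ if it contains the union and the intersection of any two of its
members. For $k\ge2$ let
\[
f_k(n)=\min_{\chi:2^{[n]}\to[k]}\ \max\bigl\{|\cL|:\ \cL
\text{ is a sublattice on which $\chi$ is constant}\bigr\},
\]
and put $f=f_2$. Chains are sublattices, so the pigeonhole principle
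applied to a maximal chain gives
\begin{equation}
\label{eq:chain}
f_k(n)\ \ge\ \Bigl\lceil\frac{n+1}{k}\Bigr\rceil .
\end{equation}

Erd\H{o}s and Ulam asked for the size of $f(n)$, and of the corresponding
function for families closed under union only
\cite[Problem~1183]{Bl26}. Bhattacharjee, Mandal and Bhattacharya
\cite{BMB26} recently proved the two conjectures on union-closed
families, for any number of colours. For sublattices they showed that
$f(n)\le(3+o(1))\,n(\log n)^{2}$; all logarithms in this paper are to
base~$2$. They asked whether $f(n)=O(n)$, and whether equality always
holds in \eqref{eq:chain} for $k=2$ \cite[Question~9.3]{BMB26}. We know of
no earlier upper bound of smaller order for any fixed $k$.

We prove linearity for all $k\ge3$, and we show that equality in
\eqref{eq:chain} holds for many colours and fails for two.

\subsection{Results}

For many colours the problem has an exact solution, with no restriction
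on $n$.

\begin{theorem}
\label{thm:exact}
There is $k_0$ such that for all $k\ge k_0$ and all $n\ge1$,
\[
f_k(n)=\Bigl\lceil\frac{n+1}{k}\Bigr\rceil .
\]
Moreover, some $k$-colouring of $2^{[n]}$ has the property that every
monochromatic sublattice with at least $\lceil(n+1)/k\rceil$ members is a
chain.
\end{theorem}

Three colours suffice for a linear bound, and the third may be used very
sparingly. A \emph{level} of $2^{[n]}$ consists of all sets of one size.

\begin{theorem}
\label{thm:linear}
For every $\eps>0$ there is $C_\eps$ with the following property. For
every $n\ge1$ there is a $3$-colouring of $2^{[n]}$ in which the third
colour occurs on at most $\eps n+1$ levels and every monochromatic
sublattice has at most $C_\eps n$ members.
\end{theorem}

Since $f_k\le f_3$ for $k\ge3$, the two theorems give the order of
magnitude uniformly in both variables.

\begin{corollary}
\label{cor:order}
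There is an absolute constant $C$ such that for all $k\ge3$ and $n\ge1$,
\[
\Bigl\lceil\frac{n+1}{k}\Bigr\rceil\ \le\ f_k(n)\ \le\
C\,\Bigl\lceil\frac{n+1}{k}\Bigr\rceil .
\]
\end{corollary}

Two colours behave differently: a single chain is never asymptotically
optimal.

\begin{theorem}
\label{thm:two}
As $n\to\infty$,
\[
\Bigl(\frac12+\frac1{152}\Bigr)n-O(1)\ \le\ f(n)\ \le\
(3+o(1))\,n\log n .
\]
\end{theorem}

The lower bound answers the second question from \cite{BMB26} in the
negative, and the upper bound removes one of the two logarithms. We have
not been able to decide whether $f(n)=O(n)$. Thus the order of magnitude
in the original two-colour problem remains open, and
Section~\ref{sec:questions} explains why this case is critical.

\subsection{The idea of the proofs of Theorems~\ref{thm:exact}
and~\ref{thm:linear}}

We use \emph{cardinality colourings}, those of the form
$\chi(S)=g(|S|)$. A sublattice corresponds to the family of down-sets of
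a poset of disjoint blocks, so the problem becomes one about the sums of
block sizes over down-sets. We choose $g$ by the local lemma so that no
monochromatic set $Y$ of integers has a description much shorter than
$(|Y|-1)\log k$ bits. The rest of the proof is deterministic: it finds a
set with a short description among the sums of any poset that has too
many down-sets.

We count down-sets according to their last element $q$ in a carefully
chosen linear extension (Proposition~\ref{prop:order}). It is enough to
show that at most $n2^{-(1+c)d}$ elements $q$ are last in about $2^{d}$
down-sets. For such a $q$ there are two possibilities. Either the sums
of these down-sets contain a set with many more points than the length
of its description, or about $d$ of the blocks incomparable with $q$ have
commensurable sizes (Lemma~\ref{lem:structure}).

In the first case the description may involve very large block sizes. We
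therefore describe the sets belonging to many elements $q$ together and
pay for each large block only once (Lemma~\ref{lem:encode}). In the second
case the commensurable blocks must be large. Many elements $q$ then give
translates of one pattern of about $d$ points, and such translates have
density about $k^{-d}$ (Lemma~\ref{lem:sweep}). This outweighs $2^{d}$
precisely when $k>2$.

\subsection{Related work}

The use of the local lemma to obtain a sequence that is complex on every
simple set of positions is taken from Rumyantsev \cite{Ru07}.
Lemma~\ref{lem:colouring} is a balanced form of his theorem, with the
dependence on the number of colours made explicit. Earlier, Beck
\cite{Be80} used the local lemma to control monochromatic progressions
at all scales in one colouring.

Graphs of certain geometric types have small separators when they contain
no large complete bipartite subgraph, as shown by Fox and Pach
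\cite{FP10}; Lemma~\ref{lem:cover} is an elementary statement of this kind
for posets. The sum sets in Lemma~\ref{lem:structure} are Hilbert cubes.
The principle that a Hilbert cube with few points has a short description
also underlies the counting argument of Conlon, Fox and Sudakov
\cite{CFS14}. Monochromatic Boolean sublattices were studied by
Gunderson, R\"odl and Sidorenko \cite{GRS99}.

The upper bound in Theorem~\ref{thm:two} uses the random colouring of
\cite{BMB26}, together with a count of posets of given width in the
manner of Brightwell and Goodall \cite{BG96}. The lower bound uses the
structure theorem of Restivo and Salemi \cite{RS85} for overlap-free
words.

\subsection{Organisation}

Section~\ref{sec:colouring} constructs the colouring.
Section~\ref{sec:order} chooses the linear extension, and
Section~\ref{sec:structure} describes small posets with many down-sets.
Section~\ref{sec:count} contains the main estimate, from which
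Section~\ref{sec:proofs} deduces Theorems~\ref{thm:exact}
and~\ref{thm:linear}. Section~\ref{sec:two}, which uses only the
definitions from the earlier sections, proves Theorem~\ref{thm:two}.
Open problems are in Section~\ref{sec:questions}.

\section{Weighted posets and incompressible sets}
\label{sec:colouring}

A \emph{weighted poset} is a finite poset $P$ with a positive integer
weight $w_p$ for each $p\in P$. We write $w(X)=\sum_{p\in X}w_p$, and
$J(P)$ for the family of down-sets of $P$. The number $|J(P)|$ is also
the number of up-sets and the number of antichains. The down-set
generated by $G$ is $\dn G$. A set $G$ is \emph{convex} if $u\le v\le u'$
and $u,u'\in G$ imply $v\in G$. Two sets are \emph{parallel} if every
element of one is incomparable with every element of the other. The
\emph{partial sums} of $G$ are the $|G|+1$ weights of the initial
segments of a chosen linear extension of $G$. We shall often use
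Dilworth's theorem \cite{Di50}: a poset with no antichain of more than
$v$ elements is a union of $v$ chains.

We say that $P$ \emph{lies in} a set $R\subseteq\mathbb Z$, with
\emph{base} $b$, if $b+w(X)\in R$ for every $X\in J(P)$. If $G\subseteq P$
is convex, then $\dn G\setminus G$ is a down-set of $P$, and so is its
union with any $X\in J(G)$. Hence every convex subset of $P$ also lies in
$R$.

Let $\cL$ be a nonempty sublattice of $2^{[n]}$ with least member $B$. By
Birkhoff's theorem \cite{Bi37} there is a poset $P$, whose elements are
pairwise disjoint nonempty subsets of $[n]\setminus B$ called
\emph{blocks}, such that
\begin{equation}
\label{eq:birkhoff}
\cL=\Bigl\{B\cup\bigcup_{p\in X}p:\ X\in J(P)\Bigr\}.
\end{equation}
Give each block its size as weight. If $\cL$ is monochromatic under
$S\mapsto g(|S|)$, then $P$ lies in a colour class of $g$ with base
$b=|B|$, and we have $|J(P)|=|\cL|$ and $b+w(P)\le n$.

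For a finite nonempty $Y\subseteq\mathbb Z$ let $K(Y)\ge1$ be the prefix
Kolmogorov complexity of $Y-\min Y$. We need two standard properties
\cite{LV19}. The first is Kraft's inequality
\begin{equation}
\label{eq:kraft}
\sum_{Y:\ \min Y=0}2^{-K(Y)}\le1 .
\end{equation}
The second is that $K(Y)\le\ell+O(1)$ whenever a fixed algorithm recovers
a translate of $Y$ from a self-delimiting string of $\ell$ bits. All
descriptions below are meant in this sense.

Fix $0<\eta\le1/100$ and put $\gamma=2\log(3/\eta)$. Until the end of
Section~\ref{sec:proofs}, implied constants and the meaning of ``large''
depend on $\eta$ alone. In particular they do not depend on the parameter
$\alpha$ below. A positive integer $a$ has a self-delimiting description
of $(1+\eta)\log a+O(1)$ bits.

\begin{definition}
A set $R\subseteq\mathbb Z$ is \emph{$\alpha$-incompressible} if
\[
K(Y)\ \ge\ \alpha(|Y|-1)-\gamma
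\qquad\text{for every finite nonempty }Y\subseteq R .
\]
\end{definition}

\begin{lemma}[The colouring]
\label{lem:colouring}
Let a set of $\nu$ symbols be partitioned into colours, each containing
at most $\delta\nu$ symbols, and put $\alpha=\log(1/\delta)-\eta$. Call
the intervals $\{j\nu,\dots,j\nu+\nu-1\}$ \emph{cells}. Given finitely
many cells, one can assign symbols to their points so that each cell
receives every symbol once and every colour class is
$\alpha$-incompressible.
\end{lemma}

\begin{proof}
Fill the cells by independent uniformly random bijections. An
\emph{atomic event} prescribes the symbols at certain positions. Write
$E\sim E'$ if the atomic events $E$ and $E'$ involve a common position,
or place the same symbol in the same cell. We use the local lemma for
permutations \cite{ES91,LS07}, in the form stated in
\cite[Theorem~1.1]{HS17}. It says that a finite family of atomic events
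can be avoided if there are numbers $\mu(E)\ge0$ such that
\begin{equation}
\label{eq:lll}
\mu(E)\ \ge\ \Pr(E)\prod_{E'\sim E}\bigl(1+\mu(E')\bigr)
\end{equation}
for every $E$ in the family.

Call a set $Y$ of $m$ integers \emph{bad} if $K(Y)<\alpha(m-1)-\gamma$.
Our family consists of the atomic events that prescribe symbols of a
single colour at the points of a bad set. For such an event with $m$
positions put $\mu(E)=2^{\eta m/2}\Pr(E)$.

Fix a bad set $Y$ of size $m$ and consider the events belonging to its
translates. Given the symbol at one point, the probability that $m-1$
other specified points have its colour is at most $\delta^{m-1}$. So the
events involving a given position have total probability at most
$m\delta^{m-1}$. Those placing a given symbol in a given cell have total
probability at most $\nu\cdot m\cdot\nu^{-1}\delta^{m-1}=m\delta^{m-1}$.
Since $Y$ is bad,
\[
2m\,\delta^{m-1}2^{\eta m/2}\ \le\ 2m\,2^{\eta-\eta m/2}\,2^{-\gamma}2^{-K(Y)}
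\ \le\ \frac3\eta\,2^{-\gamma}2^{-K(Y)}=\frac\eta3\,2^{-K(Y)} .
\]
By \eqref{eq:kraft}, each position of an event $E$, with its symbol,
contributes at most $\eta/3$ to $\sum_{E'\sim E}\mu(E')$. If $E$ has $m$
positions, the product in \eqref{eq:lll} is therefore at most
$\exp(\eta m/3)\le2^{\eta m/2}$, as required.
\end{proof}

In the rest of this section and in
Sections~\ref{sec:order}--\ref{sec:count}, $R$ denotes an
$\alpha$-incompressible set with $\alpha\ge1$.

\begin{lemma}[Translates]
\label{lem:translates}
Let $D\subseteq\mathbb Z$ have $s\ge2$ elements, where $\alpha s$ is
large. The number of $x$ in an interval of length $\ell$ for which
$x+D\subseteq R$ is at most
\[
s^{2}\Bigl(\ell\,2^{-(1-2\eta)\alpha s}+O\bigl(K(D)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
A translate of $D$ meets fewer than $s^{2}$ others. We can thus choose
$r$ pairwise disjoint translates inside $R$, where $rs^{2}$ is at least
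the number to be bounded. Suppose that
$r>\ell\,2^{-(1-2\eta)\alpha s}$. Describe the union of these translates
by $D$ and the $r-1$ gaps between consecutive values of $x$. The gaps
have sum at most $\ell$, so by concavity of the logarithm they take at
most $(1+\eta)(1-2\eta)\alpha rs+O(r)$ bits. Hence
\[
\alpha(rs-1)-\gamma\ \le\ K(D)+(1-\eta)\alpha rs+O(r).
\]
As $\alpha s$ is large, this gives
$\eta\alpha rs/2\le K(D)+\alpha+\gamma$, and so $r=O(K(D))$.
\end{proof}

\section{Separators and a linear extension}
\label{sec:order}

\begin{lemma}
\label{lem:cover}
Let $P$ lie in $R$, let $w(P)\le L$ with $L\ge1$, and let $X\in J(P)$.
There is a set of $O(\log^{8}2L)$ elements that meets every incomparable
pair $\{u,v\}$ with $u\in X$ and $v\notin X$.
\end{lemma}

\begin{proof}
Let $t$ be the largest integer for which $P$ has two parallel sets
$\{a_1,\dots,a_t\}$ and $\{a'_1,\dots,a'_t\}$. We first show that
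$t=O(\log^{4}2L)$. List both sets along a linear extension, and put
$X_i=\dn\{a_1,\dots,a_i\}$, $X'_j=\dn\{a'_1,\dots,a'_j\}$ and
$Y=X_t\cap X'_t$. For $0\le i,j\le t$ the down-set $Y\cup X_i\cup X'_j$
has weight
\[
w(Y)+w(X_i\setminus Y)+w(X'_j\setminus Y).
\]
The last two terms increase strictly with $i$ and $j$, since
$a_i\notin Y\cup X_{i-1}$ and $a'_j\notin Y\cup X'_{j-1}$. So $R$ contains
a sumset $U+V$, where $U$ and $V$ have $t+1$ elements and diameter at most
$L$. Put $s=\lceil C\log2L\rceil$ with $C$ a large constant. If
$t+1\ge s$, apply Lemma~\ref{lem:translates} to an $s$-element subset $D$
of $V$. Since $K(D)=O(s\log2L)$, we get $t+1=O(s^{3}\log2L)$. In either
case $t=O(\log^{4}2L)$.

An antichain has at most $2t+1$ elements, so $P$ can be partitioned into
at most $2t+1$ chains. From each chain take the $t$ highest elements in
$X$ and the $t$ lowest elements outside $X$, or all of them if there are
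fewer. This selects at most $2t(2t+1)$ elements.

Suppose that $u\in X$ and $v\notin X$ are incomparable and neither is
selected. Then there are $t+1$ elements $u'\ge u$ in $X$ and $t+1$
elements $v'\le v$ outside $X$. We cannot have $v'\le u'$, because $X$ is
a down-set, and $u'\le v'$ would give $u\le v$. So the two sets are
parallel, contrary to the choice of $t$.
\end{proof}

Given a linear extension $\prec$ of $P$, write
\[
N(q)=\{v\in P:\ v\prec q\text{ and $v$ is incomparable with $q$}\}.
\]
We now choose $\prec$ so that, at every scale, $N(q)$ has few elements
outside a sparse exceptional set.

\begin{proposition}
\label{prop:order}
Let $P$ lie in $R$ and have weight $L\ge1$. There are a linear extension
$\prec$ of $P$ and sets $Z(h)\subseteq P$, for $h=1,2,\dots$, such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $w_p\le2^{h}$ for every $p\notin Z(h)$;
\item $|N(q)\setminus Z(h)|=O(h^{9})$ for every $q\in P$;
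\item $\sum_{p\in Z(h)}\log(2w_p)=O(Lh^{9}2^{-h})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any linear extension, and partition $[L]$ into consecutive intervals
$T_p$ of sizes $w_p$ in this order. Let $2^{m}$ be the least power of two
that is at least $L$, and consider the dyadic subintervals $I$ of
$[2^{m}]$. The set $P_I=\{p:\ T_p\subseteq I\}$ is convex and has weight
at most $|I|$.

Define $Z_I\subseteq P_I$ as follows. If $|I|=1$, put $Z_I=P_I$.
Otherwise let $I^{-}$ and $I^{+}$ be the left and right halves of $I$.
Let $Z_I$ consist of the set given by Lemma~\ref{lem:cover} for the
down-set $P_{I^{-}}$ of $P_I$, together with the element of $P_I$, if
there is one, whose interval meets both halves. Then
$|Z_I|=O(\log^{8}2|I|)$. Every $p$ belongs to $Z_I$ for the smallest
dyadic interval $I$ containing $T_p$. Let $I_p$ be the largest $I$ with
$p\in Z_I$.

We claim that
\begin{equation}
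\label{eq:left}
I_u\text{ lies entirely to the left of }I_v\quad\Longrightarrow\quad u<v .
\end{equation}
Indeed, $u$ precedes $v$ in the initial linear extension, so otherwise
they are incomparable. The smallest dyadic interval $I$ containing $I_u$
and $I_v$ has them in different halves. Thus $u$ or $v$ belongs to $Z_I$,
contrary to the maximality of $I_u$ and $I_v$.

Put $Z(h)=\{p:\ |I_p|>2^{h}\}$. Part (a) holds because $w_p\le|I_p|$.
There are $O(L2^{-j}(j+1)^{8})$ elements with $|I_p|=2^{j}$, and summing
over $j>h$ gives (c).

Finally let $\sigma(q)=\max\{\min I_u:\ u\le q\}$. Order $P$ by the value
of $\sigma$, breaking ties by the initial linear extension. Since
$\sigma$ is monotone, this is a linear extension $\prec$. Let
$v\in N(q)$. Then $\sigma(q)\ge\sigma(v)\ge\min I_v$. If
$\sigma(q)>\max I_v$, then $I_v$ lies to the left of $I_u$ for some
$u\le q$, and \eqref{eq:left} gives $v<q$, a contradiction. Hence
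$\sigma(q)\in I_v$. At most $h+1$ dyadic intervals $I$ of size at most
$2^{h}$ contain $\sigma(q)$, and each has $|Z_I|=O(h^{8})$. This proves
(b).
\end{proof}

\section{Small posets with many down-sets}
\label{sec:structure}

The next lemma concerns an arbitrary weighted poset. In this section and
the next, $d$ is large and
\[
t=\lceil d^{0.6}\rceil,\qquad s_d=\lceil(1-\eta)d\rceil .
\]

\begin{lemma}[Structure]
\label{lem:structure}
Let $Q$ be a weighted poset with $|Q|\le d^{22}$ and $|J(Q)|>2^{d-1}$.
Then one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.2em]
\item There are an antichain $A$ and a set
$D\subseteq\{w(A'):\ A'\subseteq A\}$ with $|D|\ge d^{1.1}$, such that $D$
can be computed from $O(\log d)$ of the weights in $A$ and $d$ further
bits.
\item There are an integer $e$, an antichain $A$ of $t$ elements of
weight $e$, and a convex set $G$ of $s_d-1$ elements parallel to $A$,
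such that every weight in $G$ has the form $ei/j$ with $i,j\in[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (A) fails. We first show that
\begin{equation}
\label{eq:popular}
\text{every antichain of size at least $d^{0.9}$ has $t$ elements of
equal weight.}
\end{equation}
Suppose that $A$ is a counterexample. Then any subset containing at least
half of $A$ has at least $u=\lceil d^{0.3}/2\rceil$ distinct weights.
Starting from $D=\{0\}$, repeatedly replace $D$ by $D\cup(D+v)$, where $v$
is the weight of an unused element of $A$, chosen to make the new set as
large as possible. Stop as soon as $|D|\ge d^{1.1}$.

If $y$ is the $i$-th largest element of $D$, at most $i-1$ positive
integers $v$ satisfy $y+v\in D$. Summing over $i\le\min(|D|,u)$, we see
that among any $u$ distinct positive integers there is a $v$ with
\[
|(D+v)\setminus D|\ \ge\ \tfrac12\min(|D|,u).
\]
The process therefore stops after $O(\log d+d^{1.1}/u)=O(d^{0.8})$ steps,
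before half of $A$ has been used. A step with $v\notin D-D$ doubles
$|D|$, so there are $O(\log d)$ such steps. In any other step $v$ is the
difference of two elements of the current set, and naming them takes
$O(\log d)$ bits. Hence (A) holds, a contradiction. This proves
\eqref{eq:popular}.

The number of subsets of $Q$ with at most $d^{0.9}$ elements is
$2^{o(d)}$. By \eqref{eq:popular} there is therefore an antichain $A$ of
$t$ elements, all of some weight $e$, that is contained in at least
$2^{d-o(d)}$ antichains. The set $Q'$ of elements incomparable with all
of $A$ is convex, and $|J(Q')|\ge2^{d-o(d)}$.

Let $E$ be the set of elements of $Q'$ whose weight is not of the form
$ei/j$ with $i,j\in[t]$. If $E$ had an antichain of size at least
$d^{0.9}$, then \eqref{eq:popular} would give an antichain $A'\subseteq E$
of $t$ elements of some weight $e'$. The numbers $ie+je'$ with
$0\le i,j\le t$ would be distinct subset sums of the antichain $A\cup A'$.
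There are more than $d^{1.2}$ of them, so (A) would hold. Hence all
antichains of $E$ are smaller, and $|J(E)|=2^{o(d)}$.

It follows that at least $2^{d-o(d)}$ down-sets of $Q'$ have the same
intersection with $E$. Let $X^{+}$ be their union and $X^{-}$ their
intersection. The set $X^{+}\setminus X^{-}$ is convex, is disjoint from
$E$, and has at least $d-o(d)$ elements. Any down-set $G$ of it with
$s_d-1$ elements satisfies (B).
\end{proof}

In an incompressible set, the second alternative forces large weights.

\begin{lemma}
\label{lem:heavy}
If $Q$ lies in $R$ and \textup{(B)} holds, then
$e>2^{(1-3\eta)\alpha d}$.
\end{lemma}

\begin{proof}
Let $0=z_0<z_1<\dots<z_{s_d-1}$ be the partial sums of $G$, and put
\[
D=\{z_0,\dots,z_{s_d-1}\}+\{0,e,\dots,te\}.
\]
The set $G\cup A$ is convex, so $R$ contains a translate of $D$. Also
$(1-\eta)d\le|D|\le d^{2}$.

Split $D$ into maximal progressions of difference $e$. Each has more than
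$t$ terms and contains some $z_i$. List them according to the least $z_i$
that they contain. For each progression other than the first, the
preceding sum $z_{i-1}$ belongs to an earlier progression. Given $e$, we
describe the new progression by naming $z_{i-1}$ among the points already
known, giving the fraction $(z_i-z_{i-1})/e$, and giving the numbers of
terms before and after $z_i$. This takes $O(\log d)$ bits. Hence
\[
K(D)\ \le\ (1+\eta)\log e+O\bigl(|D|(\log d)/t\bigr).
\]
If $\log e\le(1-3\eta)\alpha d$, the first term is at most
$(1-2\eta)\alpha d\le(1-\eta)\alpha|D|$. Incompressibility then gives
$\eta\alpha|D|\le\alpha+\gamma+o(|D|)$, which is false for large $d$.
\end{proof}

\section{Counting down-sets by their last element}
\label{sec:count}

Let $P$ lie in $R$ with base $b$ and weight $L\ge1$. Fix $\prec$ and the
sets $Z(h)$ as in Proposition~\ref{prop:order}, and write
$P_q=\{p:\ p\preceq q\}$. The set $N(q)$ is an up-set of the down-set
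$P_q$, and so it is convex in $P$. The down-sets of $P$ whose last element
is $q$ are exactly the sets $P_q\setminus U$ with $U$ an up-set of $N(q)$.
Consequently
\begin{equation}
\label{eq:count}
|J(P)|=1+\sum_{q\in P}|J(N(q))| ,
\end{equation}
and, with $\tau(q)=b+w(P_q)$,
\[
\Sigma(q):=\{\tau(q)-w(U):\ U\text{ is an up-set of }N(q)\}\ \subseteq\ R .
\]

Say that $q$ has \emph{class} $d$ if $2^{d-1}<|J(N(q))|\le2^{d}$, and let
$n_d$ be the number of elements of class $d$. For such an element,
$|N(q)|<2^{d}$, and antichains in $N(q)$ have at most $d$ elements. If $q$
is the last element of an antichain, the other elements lie in $N(q)$.
Hence every set of elements of class $d$ is a union of $d+1$ chains.

The aim of this section is the following estimate.

\begin{proposition}
\label{prop:classes}
There is $d_0$, depending only on $\eta$, such that for $d\ge d_0$,
\[
n_d\ \le\ L\bigl(2^{-d\log d}+2^{-(1-4\eta)\alpha d}\bigr).
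\]
\end{proposition}

We begin by showing that the sets $\Sigma(q)$ do not overlap too much.

\begin{lemma}[Overlaps]
\label{lem:overlap}
Let $S$ be a chain of elements of class $d$, and let $\kappa$ be an
integer with $|N(q)|<\kappa$ for all $q\in S$. Then every integer belongs
to $\Sigma(q)$ for at most $\kappa^{d}$ elements $q\in S$.
\end{lemma}

\begin{proof}
Fix an integer $y$. For each $q\in S$ with $y\in\Sigma(q)$, choose an
up-set $U_q$ of $N(q)$ with $\tau(q)-w(U_q)=y$. The down-sets
$X_q=P_q\setminus U_q$ are distinct and have equal weights, so none
contains another. Let $M_q$ be the set of minimal elements of $U_q$; then
$|M_q|\le d$.

We show by induction on $j$ that if $S'$ is a set of such elements $q$,
and all the $M_q$ with $q\in S'$ contain a common set $F$ of size $d-j$,
then $|S'|\le\kappa^{j}$. The case $j=d$ is the lemma.

Let $q_0$ be the least element of $S'$. For any other $q\in S'$ choose a
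minimal element $v$ of $X_{q_0}\setminus X_q$. Then $v\in U_q$. Everything
strictly below $v$ lies in $X_q$, so $v\in M_q$. Also $v\notin F$, since
$F$ is disjoint from $X_{q_0}$. Finally $v\preceq q_0$, and $v\not\le q_0$
because $q_0\le q\in X_q$. Thus $v\in N(q_0)$.

For $j=0$ the existence of $v$ contradicts $|M_q|\le d$, so $|S'|\le1$.
For $j\ge1$, group the elements $q$ according to $v$ and apply the
induction hypothesis with $F\cup\{v\}$. This gives
$|S'|\le1+(\kappa-1)\kappa^{j-1}\le\kappa^{j}$.
\end{proof}

For an integer $h\ge d$, the \emph{$h$-record} of an element $q$ of class
$d$ is the weighted poset $N(q)\cap Z(6h)$, with its elements listed in
the order $\prec$. Given the $h$-record, each of the following can be
described in $O(h)$ bits.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item The weight of any $p\in N(q)$. Either $p$ is one of the fewer than
$2^{d}$ elements of the record, or $w_p\le2^{6h}$.
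\item The weight of any up-set $U$ of $N(q)$. Indeed, $U\cap Z(6h)$ is one
of the at most $2^{d}$ up-sets of the record, and
$w(U\setminus Z(6h))=O(h^{9}2^{6h})$ by Proposition~\ref{prop:order}.
\end{enumerate}

\begin{lemma}[Joint description]
\label{lem:encode}
Let $S$ be a chain of elements of class $d$, and let $h\ge d$ satisfy
$(|N(q)|+1)^{d}\le2^{h}$ for all $q\in S$. Suppose that for every $q\in S$
there is $Y_q\subseteq\Sigma(q)$ with $|Y_q|\ge d^{0.05}h$, such that
$Y_q-\tau(q)$ can be computed from the $h$-record of $q$ and
$O(h\log d)$ further bits. Then $|S|\le L2^{-h}$.
\end{lemma}

\begin{proof}
Suppose that $|S|>L2^{-h}$. Each $Y_q$ has at most $2^{d}$ points, so by
Lemma~\ref{lem:overlap} it meets at most $2^{d+h}\le4^{h}$ of these sets,
itself included. We can therefore choose $q_1<\dots<q_r$ in $S$, with
$r>L8^{-h}$, whose sets $Y_{q_i}$ are pairwise disjoint. We describe their
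union $Y\subseteq R$ up to translation.

The differences $\tau(q_{i+1})-\tau(q_i)$ are positive and have sum at
most $L<8^{h}r$. Together they take $O(rh)$ bits.

Next we describe the records of $q_1,\dots,q_r$ in turn, starting from the
empty record. The indices $i$ with $z\in N(q_i)$ are consecutive for each
$z$: if $z\in N(q_i)\cap N(q_l)$ and $i<j<l$, then $z\prec q_j$, and
$z\le q_j$ would give $z\le q_l$. So each element of $Z(6h)$ enters the
record at most once and leaves it at most once. In particular the record
changes at most $2|Z(6h)|$ times.

Use one bit for each $i$ to say whether there is a change. At a change,
give the new order relation, say which elements of the new record are
which elements of the old one, and give the weights of the entering
elements. Apart from the weights, this takes $O(4^{d})$ bits. By
Proposition~\ref{prop:order}(c) the cost of all the records is
\[
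r+O\Bigl(4^{d}\sum_{p\in Z(6h)}\log(2w_p)\Bigr)
=r+O\bigl(Lh^{9}2^{-4h}\bigr)=O(r).
\]

Adding the further bits for each $Y_{q_i}$, we get $K(Y)=O(rh\log d)$. On
the other hand $K(Y)\ge|Y|-1-\gamma\ge rd^{0.05}h-1-\gamma$. This is
impossible for large $d$.
\end{proof}

The last lemma deals with elements that are parallel to a convex set of
large weights of similar size. It will be used a second time in the proof
of Theorem~\ref{thm:exact}.

\begin{lemma}[Large weights]
\label{lem:sweep}
Let $s\ge2$ with $\alpha s$ large, let $W\ge3$, and let $S$ be a chain in
$P$. Suppose that every $q\in S$ is parallel to a convex set $G_q$ of
$s-1$ elements, and that $W\le w_p\le w_{p'}^{2}$ for all
$p,p'\in G_q$. Then
\[
|S|=O\Bigl(s^{3}L\Bigl(2^{-(1-2\eta)\alpha s}+\frac{\log W}{W}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Cut $S$ into segments, working upwards. A segment starts at the least
remaining element $q$ and is assigned the set $G=G_q$. It continues for as
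long as the elements of $S$ are parallel to $G$.

If the segment is stopped by $q'$, choose $p\in G$ comparable with $q'$.
Then $p<q'$, since $p\ge q'$ would give $p>q$. So $p$ is below all the
remaining elements of $S$, and belongs to no set assigned later. For the
last segment choose any $p\in G$. The chosen elements are distinct, and
since $(\log x)/x$ decreases for $x\ge3$, they satisfy
\begin{equation}
\label{eq:charge}
\sum\log w_p\ \le\ L\,\frac{\log W}{W}.
\end{equation}

Consider a segment with first element $q$, last element $q^{*}$, assigned
set $G$ and chosen element $p$. Let $D$ be the set of partial sums of $G$,
so that $|D|=s$ and $K(D)=O(s\log w_p)$. Put $B=\dn G\setminus G$. For $u$
in the segment, $\dn u\cup B$ is a down-set disjoint from $G$, and its
union with any $X\in J(G)$ is a down-set. Hence
\[
x_u+D\subseteq R,\qquad\text{where }x_u=b+w(\dn u\cup B).
\]
No element of the segment lies in $B$, so the numbers $x_u$ increase
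strictly with $u$. They lie in an interval of length
$\ell=w(\dn q^{*}\setminus\dn q)$. By Lemma~\ref{lem:translates}, the
segment has at most
\[
s^{2}\bigl(\ell\,2^{-(1-2\eta)\alpha s}+O(s\log w_p)\bigr)
\]
elements. The sets $\dn q^{*}\setminus\dn q$ of different segments are
disjoint, so the lengths $\ell$ have sum at most $L$. Summing over the
segments and using \eqref{eq:charge} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
We divide the elements of class $d$ into three types, and bound the size
of a chain $S$ of elements of one type.

\emph{Type 1: $|N(q)|>d^{22}$.} Put $h=d^{2}$, so that
$(|N(q)|+1)^{d}\le2^{h}$. Only $O(d^{18})$ elements of $N(q)$ lie outside
$Z(6h)$. So when $N(q)$ is listed in the order $\prec$, some $d^{3}$
consecutive elements all belong to the $h$-record. The final segments of
this list are up-sets of $N(q)$. Those beginning at the chosen elements
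give a set $Y_q\subseteq\Sigma(q)$ of $d^{3}$ points. To describe
$Y_q-\tau(q)$, give the weight of one such final segment, using (R2), and
the position of the chosen elements in the record. This takes $O(h)$ bits.
Lemma~\ref{lem:encode} gives $|S|\le L2^{-d^{2}}$.

\emph{Type 2: $|N(q)|\le d^{22}$, and $N(q)$ satisfies \textup{(A)}.} Put
$h=\lceil23d\log d\rceil$, so that again $(|N(q)|+1)^{d}\le2^{h}$. Let $A$
and $D$ be as in (A), and let $U$ be the up-set of $N(q)$ generated by
$A$. For each $A'\subseteq A$ the set $U\setminus A'$ is an up-set, so
\[
Y_q=\tau(q)-w(U)+D\ \subseteq\ \Sigma(q).
\]
This set has at least $d^{1.1}\ge d^{0.05}h$ points. By (R1) and (R2),
$Y_q-\tau(q)$ can be computed from the record and $O(h\log d)$ bits.
Lemma~\ref{lem:encode} gives $|S|\le L2^{-23d\log d}$.

\emph{Type 3: all other elements.} By Lemma~\ref{lem:structure}, $N(q)$
satisfies (B). The set $G$ given there is convex in $P$ and parallel to
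$q$. By Lemma~\ref{lem:heavy} its weights are at least
$W=2^{(1-3\eta)\alpha d}/t$, and any two of them have ratio at most
$t^{2}\le W$. Apply Lemma~\ref{lem:sweep} with $s=s_d$. Since
$(1-2\eta)s_d\ge(1-3\eta)d$, we obtain
\[
|S|=O\bigl(\alpha d^{5}L\,2^{-(1-3\eta)\alpha d}\bigr).
\]

The elements of each type form a union of $d+1$ chains. Multiplying the
three bounds by $d+1$ and adding them gives the proposition for large $d$,
uniformly in $\alpha\ge1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:linear}}
\label{sec:proofs}

By \eqref{eq:count} and Proposition~\ref{prop:classes}, a weighted poset
$P$ of weight $L$ lying in an $\alpha$-incompressible set, with
$\alpha\ge1$, satisfies
\begin{equation}
\label{eq:main}
|J(P)|\ \le\ 1+2^{d_1}|P|
+L\sum_{d\ge d_1}2^{d}\bigl(2^{-d\log d}+2^{-(1-4\eta)\alpha d}\bigr)
\end{equation}
for every integer $d_1\ge d_0$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
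Choose an integer $a\ge1$ with $1/(2a+1)\le\eps$, and put
$\delta=a/(2a+1)$. Since $\delta<1/2$, we can choose $\eta$ so small that
$\alpha=\log(1/\delta)-\eta$ satisfies $(1-4\eta)\alpha>1$. Apply
Lemma~\ref{lem:colouring} to the cells meeting $\{0,\dots,n\}$, with $a$
symbols of each of the first two colours and one symbol of the third.
Colour each subset of $[n]$ with the colour of its size. The third colour
occurs on at most $\lceil(n+1)/(2a+1)\rceil\le\eps n+1$ levels.

The poset $P$ of a monochromatic sublattice lies in an
$\alpha$-incompressible set and has $|P|\le w(P)\le n$. The series in
\eqref{eq:main} converges, so taking $d_1=d_0$ gives
$|J(P)|\le C_\eps n$.
\end{proof}

For the exact result we need a stronger bound for posets in which every
element is incomparable with some other element. From now on
$\eta=1/100$.

\begin{proposition}
\label{prop:connected}
Let $\alpha$ be large, and let $P$ be a nonempty weighted poset of weight
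$L$ that lies in an $\alpha$-incompressible set $R$. If every element of
$P$ is incomparable with some other element, then
\[
L\ge2^{1.3\alpha}\qquad\text{and}\qquad|J(P)|\le1+L\,2^{-1.2\alpha}.
\]
\end{proposition}

\begin{proof}
Put $W=2^{1.3\alpha}$. Call $p$ \emph{light} if $w_p<W$, and \emph{heavy}
otherwise. Suppose that two light elements, of weights $x$ and $y$, are
incomparable. They form a convex set, so $R$ contains a translate of
$Y=\{0,x,y,x+y\}$. If $x\ne y$, then $|Y|=4$ and
$K(Y)\le2.7\alpha+O(1)$. If $x=y$, then $|Y|=3$ and
$K(Y)\le1.4\alpha+O(1)$. Both contradict incompressibility.

So the light elements form a chain, and each of them is incomparable with
a heavy element. In particular there is a heavy element, and $L\ge W$.
There are at most $L/W$ heavy elements. Lemma~\ref{lem:sweep} with $s=2$
shows that there are $O(L\,2^{-1.96\alpha}+L\alpha/W)$ light ones. Hence
$|P|\le L\,2^{-1.25\alpha}$.

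Now apply \eqref{eq:main} with $d_1=\lceil\alpha/100\rceil$. As $\alpha$
is large, the term of index $d$ in the series is at most
$2\cdot2^{-300d}$. Therefore
\[
|J(P)|\ \le\ 1+2L\,2^{-1.24\alpha}+4L\,2^{-3\alpha}\ \le\
1+L\,2^{-1.2\alpha}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:colouring} to the cells meeting $\{0,\dots,n\}$, with
$k$ symbols of different colours, so that $\alpha=\log k-\eta$. Colour
each subset of $[n]$ with the colour of its size. Every colour class $R$
has exactly one point in each cell. Thus it has at most
$\lceil(n+1)/k\rceil$ points in $\{0,\dots,n\}$, and at least $L/k-2$
points in any interval $(x,x+L]\subseteq[0,n]$ with integer endpoints.

Let $P$ be the poset of a monochromatic sublattice, lying in $R$ with
base $b_0$. Let $P_1,\dots,P_r$ be the connected components of its
incomparability graph. They can be numbered so that every element of
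$P_i$ is below every element of $P_j$ when $i<j$. Each $P_i$ is convex,
and
\[
|J(P)|=1+\sum_{i=1}^{r}\bigl(|J(P_i)|-1\bigr).
\]
Put $b_i=b_{i-1}+w(P_i)$. All the $b_i$ belong to $R$ and to
$\{0,\dots,n\}$. If $P_i$ is a single element, then
$|J(P_i)|-1=1\le|R\cap(b_{i-1},b_i]|$. Otherwise
Proposition~\ref{prop:connected} applies to $P_i$. For large $k$ its
weight $L_i$ is at least $k^{1.2}$, and
\[
|J(P_i)|-1\ \le\ L_i\,k^{-1.1}\ <\ \frac{L_i}{k}-2\ \le\
|R\cap(b_{i-1},b_i]| .
\]
Adding these inequalities, we find that
\[
|J(P)|\ \le\ |R\cap[b_0,b_r]|\ \le\ \Bigl\lceil\frac{n+1}{k}\Bigr\rceil ,
\]
and the first inequality is strict unless $P$ is a chain. Together with
\eqref{eq:chain} this proves the theorem.
\end{proof}

\section{Two colours}
\label{sec:two}

We first show that a lower bound for cardinality colourings of one fixed
ground set gives a lower bound for all colourings of large ground sets.

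\begin{lemma}
\label{lem:transfer}
Suppose that every red--blue cardinality colouring of $2^{[L]}$ has a red
sublattice and a blue sublattice, either of which may be empty, with at
least $M$ members in total. Then
\[
f(n)\ \ge\ \frac{M}{2(L+1)}\,n-O_L(1).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a $2$-colouring of $2^{[n]}$. Applying Ramsey's theorem to
subsets of sizes $1,\dots,L$ in turn gives a number $r>L$, depending only
on $L$, with the following property. If $X\subseteq[n]$ and $n-|X|\ge r$,
then there is a set $Y\subseteq[n]\setminus X$ of size $L$ such that
$\chi(X\cup S)$ depends only on $|S|$ for $S\subseteq Y$.

Start with $X=\emptyset$. Choose such a set $Y$, and take a red and a blue
sublattice of sets between $X$ and $X\cup Y$, with at least $M$ members in
total. Then add to $X$ the set $Y$ and one further element, and repeat.
There are at least $(n-r)/(L+1)$ rounds. Every set taken in one round is
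properly contained in every set taken later. So the red sets taken form a
sublattice, as do the blue sets, and one of the two contains at least half
of all the sets taken.
\end{proof}

An \emph{overlap} is a word $axaxa$, where $a$ is a letter and $x$ is a
possibly empty word. Let $\varphi$ be the Thue--Morse morphism, given by
$0\mapsto01$ and $1\mapsto10$. The theorem of Restivo and Salemi
\cite{RS85} says that every finite binary word containing no overlap has
the form $u\,\varphi(y)\,v$, where $u$ and $v$ have length at most $2$ and
$y$ contains no overlap.

\begin{lemma}
\label{lem:words}
The hypothesis of Lemma~\ref{lem:transfer} holds with $L=75$ and $M=77$.
\end{lemma}

\begin{proof}
Let the colouring be given by the binary word $g(0)g(1)\dots g(75)$. It is
enough to find a monochromatic sublattice that has more members than
there are levels of its colour from its least to its greatest member.
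Indeed, we can extend it by a chain through all the remaining levels of
that colour, and take a chain through all the levels of the other colour.
This gives at least $77$ sets.

Suppose that the word has an overlap $axaxa$ starting at position $i$, and
let $e$ be the length of $ax$. Let $i=z_0<z_1<\dots<z_j=i+e$ be the
positions of the letter $a$ in $[i,i+e]$. Then $a$ occurs $2j+1$ times in
$[i,i+2e]$, at the positions $z_l$ and $z_l+e$. Take a chain of sets $C_l$
of sizes $z_l$, and a set $E$ of size $e$ disjoint from $C_j$. The $2j+2$
sets $C_l$ and $C_l\cup E$ form a sublattice of colour $a$, as required.

If there is no overlap, apply the theorem of Restivo and Salemi four
times. The successive words $y$ have lengths at least $36$, $16$, $6$ and
$1$. So, after exchanging the colours if necessary, our word contains
\[
\varphi^{4}(0)=0110100110010110,
\]
starting at some position $i$. The levels $i$, $i+3$, $i+6$ and $i+9$ have
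colour $0$. A set of size $i$ and three disjoint blocks of size $3$
generate a sublattice with $8$ members on these levels, whereas only $5$
levels in $[i,i+9]$ have colour $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Lemmas~\ref{lem:transfer} and~\ref{lem:words} give
$f(n)\ge77n/152-O(1)$, which is the lower bound.

For the upper bound, colour the subsets of $[n]$ independently and
uniformly at random, and put $v=\lceil\log(n\log n)\rceil$. If the poset
of a sublattice has an antichain of size $v$, then the sublattice contains
the $2^{v}$ sets generated by a base and $v$ disjoint blocks. There are at
most $(v+2)^{n}$ such configurations, and each is monochromatic with
probability $2^{1-2^{v}}\le2^{1-n\log n}$. With probability $1-o(1)$ none
of them is.

The poset of any other sublattice can be partitioned into at most $v$
chains. To specify the sublattice through \eqref{eq:birkhoff}, list $[n]$
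so that $B$ comes first, then the blocks in the order of a linear
extension, and then the unused elements. There are at most $n!\,2^{n+1}$
choices for the list and its division points, and at most $v^{n}$ ways of
assigning the blocks to chains. For two distinct chains $C$ and $C'$, the
number of elements of $C'$ below $c$ is a nondecreasing function of
$c\in C$, and there are at most $2^{|C|+|C'|}$ such functions. These
functions determine the order. So the number of sublattices in question
is at most
\[
n!\,2^{n+1}v^{n}4^{vn}=2^{(3+o(1))\,n\log n}.
\]
A family of $m$ sets is monochromatic with probability $2^{1-m}$. Hence,
with probability $1-o(1)$, every monochromatic sublattice has at most
$(3+o(1))\,n\log n$ members.
\end{proof}

\section{Questions}
\label{sec:questions}

The first question of \cite[Question~9.3]{BMB26} is now open only for two
colours.

\begin{question}
\label{q:two}
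Is $f(n)=O(n)$?
\end{question}

Theorem~\ref{thm:linear} comes arbitrarily close, but the remaining step
has real arithmetic content. A monochromatic progression of $d+1$ levels
carries a sublattice with $2^{d}$ members. If $W(d)$ is the two-colour van
der Waerden number, Lemma~\ref{lem:transfer} therefore gives
\[
\liminf_{n\to\infty}\frac{f(n)}{n}\ \ge\ \sup_{d\ge1}\frac{2^{d-1}}{W(d+1)} .
\]
So a positive answer would imply the bound $W(d)\ge c\,2^{d}$ of Kozik and
Shabanov \cite{KS16}, which goes beyond the direct use of the local lemma.
Stronger bounds for $W(d)$ have recently been obtained
\cite{CFS26,OA26}. A cardinality colouring answering
Question~\ref{q:two}, however, would have to avoid long progressions at
all scales at once. It would also have to limit the number of short ones.
For every $d$ and $e$, the starting points of progressions of one colour
with $d+1$ terms and difference $e$ must have density $O(2^{-d})$ in every
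interval of length at least $de$, because a chain through these points
can be multiplied by $d$ blocks of size $e$.

\begin{question}
What is the least $k_0$ for which Theorem~\ref{thm:exact} holds? Is
$f_3(n)=(1+o(1))\,n/3$?
\end{question}

Theorem~\ref{thm:two} shows that $k_0\ge3$. We have made no attempt to
extract a numerical value from the proof.

\end{document}
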